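\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem*{convent}{Conventions}
\newtheorem*{acks}{Acknowledgements}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Multiplicativity of the Euler characteristic]{A counting proof that the Euler characteristic is multiplicative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Klein, Malkiewich and Ramzi that $\chi(E)=\chi(F)\chi(B)$ for a fibration with finitely dominated base and fiber. The theorems on $K_0$ of group rings used in earlier proofs are replaced by a single orbit count for a cyclic group.
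\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A space $X$ with finite-dimensional rational homology has an Euler characteristic
\[ \chi(X)=\sum_i(-1)^i\dim H_i(X;\Q). \]
This applies in particular when $X$ is \emph{finitely dominated}, meaning that its identity map factors up to homotopy through a finite CW complex.

For a fibration over a finite complex, the product formula for $\chi$ is classical: each cell of the base contributes one copy of the Euler characteristic of the fiber, with a sign. A finitely dominated base need not have any finite cell structure. Klein, Malkiewich and Ramzi showed that the formula survives.

\begin{bigthm}[\cite{KMR}]\label{A}
If $F\to E\to B$ is a fiber sequence whose fiber and base are finitely dominated, then
\[ \chi(E)=\chi(F)\chi(B). \]
\end{bigthm}

They were motivated by the Becker--Gottlieb transfer \cite{BG}, which assigns a stable map $p^!\colon\Sigma^\infty_+Y\to\Sigma^\infty_+X$ to each fibration $p\colon X\to Y$ with finitely dominated fibers. In that language the theorem takes the following form.

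\begin{bigthm}[\cite{KMR}]\label{B}
For any two such fibrations $p\colon X\to Y$ and $q\colon Y\to Z$, the maps $(q\circ p)^!$ and $p^!\circ q^!$ induce the same homomorphism on $\pi_0$.
\end{bigthm}

It is now known that these two maps can differ on $\pi_1$ \cite{LMN}, and also on rational cohomology \cite{NS}.

The purpose of this paper is to give a simpler proof of these theorems. In place of finitely many cells, a finitely dominated base provides finitely many idempotent matrices $e$ over its integral group ring. We expand the identity $e=e^n$ for a large prime power $n$, take traces, and collect the terms that differ by a rotation of the factors. The sizes of the orbits show that the monodromy of the fibration has no effect on $\chi(E)$.

\begin{rmk}
There are two proofs in \cite{KMR}. The first passes from fibrations to finite covers, then to finite groups, and then invokes a theorem of Swan \cite{Swan} on projective modules. The shortest complete version of this route that we know takes Swan's theorem from \cite[Ch.~IX]{Brown}, where it is proved by a further reduction to cyclic groups and some commutative algebra. The second proof combines a formula for composite transfers from \cite{CCRY}, the Dennis trace on $A$-theory, and a theorem of Linnell \cite[Lemma 4.1]{Linnell}.

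The proof of Theorem~\ref{A} given here makes none of these reductions and quotes none of these results. It uses only the Serre spectral sequence and Wall's description of the chains on a finitely dominated space, both of which the first route needs as well. The rest is done by Lemmas~\ref{count} and~\ref{trivial}, which we prove from scratch.
\end{rmk}

\begin{convent}
Spaces have the homotopy type of CW complexes and need not be connected. In a fiber sequence $F\to E\to B$, the fiber over every point of $B$ is equivalent to $F$. Dimensions are taken over $\Q$, and $\otimes_\pi$ is the tensor product of a right and a left $\Z[\pi]$-module.
\end{convent}

\begin{acks}
Several ideas below are borrowed. Rotating the factors of a prime-power power is a classical device in group rings, see e.g.~\cite{Bass}. Its use modulo high powers of the prime goes back at least to Cliff \cite{Cliff}, and Lemma~\ref{count} is a weak form of Linnell's theorem. The plan of showing that the relevant loops act trivially on the homology of the fiber, by mapping them to finite groups, comes from \cite[\S4]{KMR}, which is the closest earlier argument. What we add is that the weak form suffices, that it can be read off from orbit sizes alone, and that it applies directly to the Serre spectral sequence.
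\end{acks}

\section{Preliminaries}

We first state the two standard results needed for Theorem~\ref{A}. Then we explain how Theorem~\ref{B} follows from it.

Let $B$ be a connected CW complex with fundamental group $\pi$ and universal cover $\tilde B$. Its homology with coefficients in a left $\Z[\pi]$-module $V$ is the homology of $C_*(\tilde B)\otimes_\pi V$.

\begin{thm}[Wall \cite{Wall}; see also \cite{Ranicki}]\label{wall}
If $B$ is finitely dominated, then $C_*(\tilde B)$ is chain homotopy equivalent over $\Z[\pi]$ to a bounded complex $P_*$ of finitely generated projective right $\Z[\pi]$-modules.
\end{thm}

\begin{thm}[{Serre; see \cite[Ch.~XIII]{Whitehead}}]\label{serre}
A fiber sequence $F\to E\to B$ has a first quadrant spectral sequence
\[ E^2_{i,j}=H_i\bigl(B;H_j(F;\Q)\bigr)\Longrightarrow H_{i+j}(E;\Q), \]
where $\pi$ acts on $H_j(F;\Q)=H_j(F;\Z)\otimes\Q$ through its monodromy action on $H_j(F;\Z)$.
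\end{thm}

The remainder of this section concerns only Theorem~\ref{B}. Its content is also found in \cite[\S2]{KMR}, and we include proofs for completeness. The space $E$ in Theorem~\ref{A} is finitely dominated by \cite[Theorem 1]{Lal}, so the transfer $(q\circ p)^!$ is defined.

The group $\pi_0(\Sigma^\infty_+X)=H_0(X;\Z)$ is free on the classes $[C]$ of the components of $X$. Write $X_y$ for the fiber of $p$ over $y$, and put $T=\Sigma^\infty_+X_y$, a dualizable spectrum with dual $T^\vee$. By the fiberwise construction of the transfer, $p^![y]$ is the class of
\[ \mathbb S\xrightarrow{\ \mathrm{coev}\ }T\wedge T^\vee
\xrightarrow{\ \Delta\wedge1\ }T\wedge T\wedge T^\vee
\xrightarrow{\ 1\wedge\mathrm{ev}\ }T\longrightarrow\Sigma^\infty_+X. \]

\begin{lem}\label{coefficient}
The coefficient of $[C]$ in $p^![y]$ is $\chi(C\cap X_y)$.
\end{lem}

\begin{proof}
Apply rational homology, which is a symmetric monoidal functor to graded vector spaces. Let $\epsilon\colon H_*(X_y;\Q)\to\Q$ be $1$ on the points of $C\cap X_y$, and $0$ on the other points and in positive degrees. The coefficient is then the graded trace of $(\epsilon\otimes1)\circ\Delta_*$. This map is the projection of $H_*(X_y;\Q)$ onto its summand $H_*(C\cap X_y;\Q)$.
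\end{proof}

\begin{prop}\label{AtoB}
Theorem~\ref{A} implies Theorem~\ref{B}.
\end{prop}

\begin{proof}
Fix $z\in Z$ and a component $C$ of $X$. Let $D$ be the component of $Y$ containing $p(C)$, and choose $y\in D$. By Lemma~\ref{coefficient}, the coefficients of $[C]$ in $(q\circ p)^![z]$ and in $p^!q^![z]$ are
\[ \chi(C\cap X_z)\qquad\text{and}\qquad\chi(C\cap X_y)\,\chi(D\cap Y_z). \]
Restricting the fibration $C\to D$ to $D\cap Y_z$ gives a fiber sequence
\[ C\cap X_y\to C\cap X_z\to D\cap Y_z. \]
Its fiber and base are unions of components of $X_y$ and $Y_z$, so they are finitely dominated. By Theorem~\ref{A} the two coefficients agree.
\end{proof}

\section{The proof}

We now prove Theorem~\ref{A}. The first step is to turn it into a statement about one projective module.

The base has finitely many components, each finitely dominated, and both sides of the formula are additive over them. So we may take $B$ to be a connected CW complex. Let $P_*$ be as in Theorem~\ref{wall} and put $V_j=H_j(F;\Q)$. The bigraded vector space $\bigoplus_{i,j}P_i\otimes_\pi V_j$ is finite-dimensional, and its homology is the $E^2$ page in Theorem~\ref{serre}. Alternating sums of dimensions are unchanged by taking homology, so
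\begin{equation}\label{sum}
\chi(E)=\sum_{i,j}(-1)^{i+j}\dim(P_i\otimes_\pi V_j).
\end{equation}
We also have
\[ \chi(B)=\sum_i(-1)^i\dim(P_i\otimes_\pi\Q),\qquad
\chi(F)=\sum_j(-1)^j\dim V_j. \]
Since each $H_j(F;\Z)$ is finitely generated, Theorem~\ref{A} follows by applying the next proposition to each term of \eqref{sum}.

\begin{prop}\label{rank}
Let $\pi$ be any group, acting on a finitely generated abelian group $M$, and let $V=M\otimes\Q$. For every finitely generated projective right $\Z[\pi]$-module $P$,
\[ \dim(P\otimes_\pi V)=\dim(P\otimes_\pi\Q)\cdot\dim V. \]
\end{prop}

To prove this, present $P$ as the image of an idempotent $s\times s$ matrix $e$ over $\Z[\pi]$, acting on column vectors. Write it as a finite sum
\[ e=\sum_{g\in\pi}A_g\,g \]
in which the $A_g$ are integer matrices. For each conjugacy class $c$ of $\pi$, set
\[ r(c)=\sum_{g\in c}\tr(A_g)\in\Z. \]
These integers are the coefficients of the Hattori--Stallings trace of $e$, but we need nothing about them beyond this definition.

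\begin{lem}\label{count}
If $r(c)\neq0$, then the elements of $c$ are $\ell^a$-th powers in $\pi$, for every prime power $\ell^a$.
\end{lem}

\begin{proof}
Suppose that some element of $c$ is not an $\ell^a$-th power. By conjugation, none of them is. Let $k\geq1$ and $n=\ell^{a+k}$. Expanding $e=e^n$ gives
\[ r(c)=\sum_{\substack{(g_1,\dots,g_n)\in\pi^n\\ g_1\cdots g_n\in c}}\tr(A_{g_1}\cdots A_{g_n}). \]
The rotation $(g_1,\dots,g_n)\mapsto(g_2,\dots,g_n,g_1)$ conjugates the product and preserves the trace. So $\Z/n$ acts on the index set, and the summand is a constant integer on each orbit.

The size of an orbit is a power of $\ell$. If it divided $\ell^k$, then a tuple in that orbit would consist of $\ell^a$ copies of one block of length $\ell^k$, and its product would be an $\ell^a$-th power lying in $c$. Hence every orbit has size divisible by $\ell^{k+1}$, and so $\ell^{k+1}$ divides $r(c)$. As $k$ is arbitrary, $r(c)=0$.
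\end{proof}

\begin{lem}\label{trivial}
If $g\in\pi$ is an $\ell^a$-th power for every prime power $\ell^a$, then $g$ acts trivially on $M$.
\end{lem}

\begin{proof}
Let $m\geq1$, and let $\bar g$ be the image of $g$ in the finite group $G=\Aut(M/mM)$. Given a prime $\ell$, write $|G|=\ell^ab$ with $b$ prime to $\ell$. Since $\bar g$ is an $\ell^a$-th power in $G$, we have $\bar g^{\,b}=1$. Thus no prime divides the order of $\bar g$, and $\bar g=1$. It follows that $gx-x\in\bigcap_m mM=0$ for all $x\in M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{rank}]
Write $g_V$ for the action of $g$ on $V$. The space $P\otimes_\pi V$ is the image of the idempotent $\sum_gA_g\otimes g_V$ on $\Z[\pi]^s\otimes_\pi V=\Q^s\otimes_\Q V$. Its dimension is therefore the trace of this idempotent:
\[ \dim(P\otimes_\pi V)=\sum_g\tr(A_g)\tr(g_V)=\sum_c r(c)\,t(c), \]
where $t(c)$ is the common value of $\tr(g_V)$ for $g\in c$. By Lemmas~\ref{count} and~\ref{trivial}, $t(c)=\dim V$ whenever $r(c)\neq0$. Hence
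\[ \dim(P\otimes_\pi V)=\Bigl(\sum_c r(c)\Bigr)\dim V. \]
The case of the trivial module $M=\Z$ identifies $\sum_c r(c)$ with $\dim(P\otimes_\pi\Q)$.
\end{proof}

This establishes Theorem~\ref{A}, and Proposition~\ref{AtoB} then gives Theorem~\ref{B}.

\begin{rmk}
The same proof works for any fiber $F$ with finite-dimensional rational homology. Indeed, the only properties of $M$ that we used are that $M\otimes\Q$ is finite-dimensional, that each $M/mM$ is finite, and that $\bigcap_m mM=0$. Since $\pi_1(B)$ is finitely generated, its action on $V_j\cong\Q^d$ preserves $M=\Z[1/N]^d$ for some $N\geq1$, and this group has all three properties.

The hypothesis on the base cannot be weakened in the same way. In $S^0\to S^\infty\to\mathbb{RP}^\infty$ the Euler characteristics are $2$, $1$ and $1$. Here $\pi=\{1,\sigma\}$, and the rational chains on $S^\infty$ are equivalent to the projective $\Q[\pi]$-module given by $e=(1+\sigma)/2$. Formula \eqref{sum} still holds. What fails is Lemma~\ref{count}, which needs the matrices $A_g$ to be integral.
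\end{rmk}

\begin{rmk}
For finite $\pi$, Proposition~\ref{rank} recovers Swan's theorem that $P\otimes\Q$ is free over $\Q[\pi]$, since this module is determined by the numbers $\dim(P\otimes_\pi V)$. For general $\pi$, Linnell's theorem (\cite{Linnell}, see also \cite{BH}) says more than Lemma~\ref{count}: if $r(c)\neq0$ and $g\in c$, there is a $u\geq1$ such that $g$ is conjugate to $g^{v^u}$ for all $v\geq1$. Proving that requires keeping track of how the power maps permute the classes with $r(c)\neq0$. Lemma~\ref{count} treats one class at a time and never evaluates a term of the sum.
\end{rmk}

\end{document}
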